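\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Nbar{\overline{\mathbb{N}}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bs{\mathbf{s}}
\def\eps{\varepsilon}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{A least action principle for nonabelian networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bond and Levine proved that in a network of abelian automata a legal execution never processes more letters than a complete one, and deduced that the outcome is independent of the order of processing. We remove the abelian hypothesis. In any network of random automata, two adaptive executions can be coupled so that each processor acts in both as one abelian processor, except with probability at most its commutator defect times the expected number of pairs of letters it reads in opposite orders. The bound is local and optimal. It gives a least action principle and an order independence theorem with explicit errors, for finite or infinite executions. When the defect is zero both are exact, even for networks that cannot be described by stacks of instructions. All executions can be coupled at once if each alphabet has at most two letters, but this fails for three executions and three letters.
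\end{abstract}

\maketitle

\section{Introduction}

Many arguments about sandpiles, rotor walks and activated random walks compare two ways of running one system. The first makes only legal moves. The second is chosen for convenience, and may use illegal moves to reach a stable state. The \emph{least action principle} says that the first does no more work than the second. Building on Dhar \cite{Dha99} and Diaconis and Fulton \cite{DF91}, Bond and Levine proved it for every network of deterministic automata whose transitions commute \cite[Lemma~4.3]{BL16}. They deduced that the halting status, final states and run times of such a network are independent of the order of processing \cite[Theorem~4.6]{BL16}. They set stochastic networks aside, and they proposed looking for nonabelian networks in which the order has only a limited effect.

We extend both results to all networks of deterministic or random automata, with an error that measures the failure to commute. For letters $a,b$ read by the same processor, let $\eps_{ab}$ be the largest total variation distance between the results of processing $ab$ and $ba$. Consider two executors, each of which may choose a move after seeing the results of its earlier moves. We couple their runs so that at every vertex $v$,
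\begin{equation}\label{e.intro}
\PP\left(\begin{array}{c}\text{$v$ does not act as one abelian}\\ \text{processor in the two runs}\end{array}\right)
\;\le\; \sum_{a,b\in A_v}\eps_{ab}\,\EE I_{ab}.
\end{equation}
Here $A_v$ is the alphabet of $v$, and $I_{ab}$ counts the pairs, consisting of an $a$ and a $b$, in which the first run takes the $a$ earlier and the second takes the $b$ earlier. The defects of other processors do not appear, although a disagreement elsewhere may change every later decision of an executor.

The definitions are in \S\ref{s.def} and some examples in \S\ref{s.ex}. In \S\ref{s.lap} we prove \eqref{e.intro}, in a form that also allows the error to be counted in letters (Theorem~\ref{t.coupling}). From it we obtain the least action principle (Theorem~\ref{t.lap}) and order independence (Corollary~\ref{c.order}). If the complete run uses each letter $a$ at most $m_a$ times, then they fail with probability at most $\sum_{\{a,b\}}\eps_{ab}m_am_b$. In \S\ref{s.limits} we show that this error is optimal, including its constant, and determine the alphabet sizes for which more than two executors can always be coupled.

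\section{Definition of the defect}\label{s.def}

Write $\Nbar=\N\cup\{\infty\}$ and $0\cdot\infty=0$. Inequalities, maxima $\vee$ and positive parts of vectors are taken in each coordinate, and $1_a$ is a unit vector.

A \emph{network} has a processor at each vertex of a countable directed graph. The processor $v$ has a countable alphabet $A_v$, a countable set of states, and an initial state. The alphabets are disjoint, with union $A$. When $v$ processes $a\in A_v$ in state $q$, it draws a new state and a vector in $\N^A$ counting the letters it sends to its out-neighbors. The draw uses fresh randomness, and its law is countably supported and depends only on $a$ and $q$.

The \emph{record} of a processor is the triple $s=(u(s),q(s),y(s))$, where $u(s)\in\N^A$ counts the letters it has processed, $q(s)$ is its state, and $y(s)\in\N^A$ counts the letters it has sent. Let $S_v$ be the countable set of attainable records of $v$. Processing $a$ is described by a stochastic matrix $P_a$ on $S_v$, so $P_aP_b$ describes $a$ followed by $b$. Write $s\to t$ if $t$ can be reached from $s$ by zero or more transitions of positive probability. In that case $y(s)\le y(t)$, and $s=t$ if $u(s)=u(t)$.

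A \emph{configuration} $\bs=(s_v)$ lists all the records. We put $u(\bs)=\sum_v u(s_v)$ and $y(\bs)=\sum_v y(s_v)$. A \emph{run} is a finite or infinite sequence of configurations, each obtained from the previous one by processing a letter. An \emph{executor} $\sigma$ looks at the run so far and decides, possibly at random, whether to stop and if not which letter to process. We will use the following observation.
\begin{quote}
$(*)$ A random run is the run of some executor if, given its past and its next letter $a$, the next transition has law $P_a$.
\end{quote}
Indeed, one takes as executor the conditional law of the next decision given the past. In particular, a mixture of runs of executors is the run of an executor.

Let $U_\sigma,Y_\sigma\in\Nbar^A$ be the final or limiting values of $u(\bs),y(\bs)$ in the run of $\sigma$. The vector $U_\sigma$ is the \emph{odometer}. The run is \emph{legal} for an input $x\in\Z^A$ if it processes $a$ only from configurations with $u(\bs)_a<x_a+y(\bs)_a$. It is \emph{complete} for $x$ if $x+Y_\sigma\le U_\sigma$. For finite runs these are the definitions of \cite{BL16}. An infinite legal run is complete when no letter is left waiting forever.

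\begin{definition}(Inversions)
The \emph{token} $(a,i)$ stands for the $i$th letter $a$ to be processed. A run \emph{takes $\alpha$ before $\beta$} if it processes the token $\alpha$ at a time when $\beta$ has not been processed. Given runs of $\sigma$ and $\tau$, the pair $(\alpha,\beta)$ is \emph{inverted} if $\sigma$ takes $\alpha$ before $\beta$ and $\tau$ takes $\beta$ before $\alpha$. For $m\in\Nbar^A$, let $I_{ab}(m)$ be the number of inverted pairs $((a,i),(b,j))$ with $i\le m_a$ and $j\le m_b$. We omit $m$ when all its coordinates are infinite.
\end{definition}

\begin{definition}(Defect)
For $a,b\in A_v$ let
\[
\eps_{ab}=\sup_{s\in S_v}\ \frac12\sum_{t}\bigl|P_aP_b(s,t)-P_bP_a(s,t)\bigr|,
\]
and let $\eps_{ab}=0$ for letters at different vertices. Put
\[
\delta_v(m)=\sum_{\{a,b\}\subset A_v}\eps_{ab}\,m_am_b,\qquad \delta(m)=\sum_v\delta_v(m).
\]
\end{definition}

Since $I_{ab}(m)+I_{ba}(m)\le m_am_b$, any two runs satisfy
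\begin{equation}\label{e.delta}
\sum_{a,b\in A_v}\eps_{ab}I_{ab}(m)\le\delta_v(m).
\end{equation}

For a deterministic processor $\eps_{ab}$ is $0$ or $1$, so we also want to measure how much harm an exchange does. A \emph{gauge} at $v$ is a function $g:S_v\times S_v\to[0,\infty]$ such that $g(r,t)\le g(r,s)+g(s,t)$, and $g(s,t)=0$ whenever $s\to t$. We use the gauges
\[
g_0(s,t)=\mathbf 1\{s\not\to t\},\qquad g_c(s,t)=\bigl(y(s)_c-y(t)_c\bigr)^+,\qquad g_+=\sum_{c\in A}g_c.
\]

\begin{definition}(Defect in a Gauge)\label{d.gauge}
A \emph{repair rule} at $v$ consists of
\begin{enumerate}
\item[(R1)] a coupling of $P_aP_b(s,\cdot)$ with $P_bP_a(s,\cdot)$, for each $s$ and $a\ne b$;
\item[(R2)] a coupling of $P_c(s,\cdot)$ with $P_c(s',\cdot)$, for each $s,s'$ and $c$.
\end{enumerate}
Draw a pair $(s_0,s_0')$ by (R1). An adversary, who sees both copies and may randomize, then feeds them the same letters one at a time, and they move by (R2) through pairs $(s_n,s_n')$. Define $\eps_{ab}(g)$ to be the supremum of $\EE\sup_n g(s_n,s_n')$ over all $s$ and all adversaries. Set $\eps_{aa}(g)=0$.
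\end{definition}

The \emph{standard} repair rule uses maximal couplings throughout. It keeps equal records equal, so it gives $\eps_{ab}(g_0)\le\eps_{ab}$.

\subsection{Comparison with earlier work}

The usual way to prove a least action principle for a random system is to draw all instructions in advance, place them in stacks, and apply the deterministic argument of \cite{DF91,FLP10}. See Rolla \cite[Lemma~2.1]{Rol20} for activated random walks, and Kaiser, Kl\"otzer and Sava-Huss \cite[Proposition~3.1]{KKS26} for networks in a Markovian environment. This method needs the system to be a mixture of deterministic abelian ones. We will see that even zero defect does not guarantee that.

Probabilistic rewriting gives order independence without stacks. Dal Lago, Faggian, Valiron and Yoshimizu \cite{DFVY17} and Faggian \cite{Fag22} show that an exact diamond property determines the law of the result reached in a given number of steps. So the case of Corollary~\ref{c.order} with zero defect and finite runs is essentially known. Here we compare odometers coordinate by coordinate, allow illegal moves, and allow the diamonds to fail.

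For two words fixed in advance, a bound like \eqref{e.intro} follows by exchanging adjacent letters and adding the errors. The work lies in handling adaptive executors while keeping each error at its own vertex. Our induction follows the tiling arguments that go back to Newman \cite{New42}. Resampling the middle of two commuting Markov steps is a device of Diaconis and Fill \cite{DF90} and Borodin and Ferrari \cite{BF14}.

\section{Examples}\label{s.ex}

\subsection{Abelian and unary networks}
An abelian processor in the sense of \cite{BL16} is deterministic and has zero defect. A random processor with a one-letter alphabet also has zero defect.

\subsection{Weak interactions}\label{s.weak}
Suppose that with probability $1-\eta$ a letter leaves the state alone and sends a random message whose law depends only on the letter. With probability $\eta$ it follows an arbitrary rule. Then $P_a=(1-\eta)R_a+\eta L_a$, where $R_a$ commutes with every $R_b$ and $L_b$. Hence $\eps_{ab}\le\eta^2$.

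We will need one instance. The states are $0$ and $1$, and the initial state is $0$. The letter $b$ changes state $0$ to $1$ with probability $\eta$. The letter $a$, in state $1$, sends a letter $c$ with probability $\eta$. Nothing else happens. Here $\eps_{ab}=\eta^2$.

\subsection{Particles and antiparticles}
A sandpile with inverse topplings \cite{CPS12} is the example of limited nondeterminism suggested in \cite{BL16}. In one version, on a simple graph, the state is a height modulo $r\ge2$ and the letters $+$ and $-$ raise and lower it. Passing upward from $r-1$ to $0$ sends a $+$ to each neighbor, and passing downward from $0$ to $r-1$ sends a $-$. The words $+-$ and $-+$ lead to the same state, and their messages differ by at most one of each letter. So $\eps_{+-}=1$, but every defect in a gauge $g_c$ is at most~$1$.

\subsection{Random walk on a Latin square}\label{s.latin}
Call the rows, columns and symbol classes of a Latin square its \emph{lines} of types $1$, $2$ and $3$. The state of the processor is a cell $X$. The letter $i\in\{1,2,3\}$ moves it to a uniform cell $X'$ on the line of type $i$ through $X$. For each line $L$ of the other two types, this step sends $1+\mathbf 1\{X'\in L\}-\mathbf 1\{X\in L\}$ copies of a letter named $L$. If $X_\emptyset$ is the initial cell, then for $L$ of type $i$,
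\begin{equation}\label{e.latin}
y_L=\sum_{j\ne i}u_j+\mathbf 1\{X\in L\}-\mathbf 1\{X_\emptyset\in L\}.
\end{equation}
Lines of different types meet in exactly one cell, so two distinct letters in either order make $X$ uniform on the square. By \eqref{e.latin} the defect is zero. Proposition~\ref{p.three} shows that this processor need not be a mixture of abelian processors.

\section{Least action principle}\label{s.lap}

Fix a repair rule at each vertex. Call an executor \emph{bounded} if it stops within a fixed number of steps. For the inductions below we let executors start from any configuration. Let $T(s)$ be the set of tokens $(a,i)$ with $1\le i\le u(s)_a$.

The first step is to move one letter to the front of a run. The new executor keeps a private simulation of the old run and bases its decisions on that simulation. As a result, an exchange that goes wrong at one processor disturbs no other.

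\begin{lemma}\label{l.advance}\moniker{Advancing a Letter}
Let $\sigma$ be a bounded executor, let $b\in A_v$, and let $\beta$ be the first unprocessed token of $b$. There is a bounded executor $\sigma'$, and a coupling of the two runs, such that:
\begin{enumerate}[\em (i)]
\item The word processed by $\sigma'$ is $b$ followed by the word of $\sigma$ with its first $b$, if any, deleted.
\item Each processor other than $v$ visits the same records in both runs.
\item For each gauge $g$ at $v$ there are random variables $\Delta_\alpha\ge0$, indexed by the tokens $\alpha=(a,i)$ at $v$, with
\[
\EE\Delta_\alpha\le\eps_{ab}(g)\,\PP(\sigma\text{ takes $\alpha$ before }\beta),\qquad
g(s,\tilde s)\le\sum_{\alpha\in T(s)}\Delta_\alpha.
\]
Here $s$ is any record of $v$ in the run of $\sigma$, and $\tilde s$ is the record in the run of $\sigma'$ with $T(\tilde s)=T(s)\cup\{\beta\}$.
\end{enumerate}
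\end{lemma}

\begin{proof}
Induct on the bound for the length of $\sigma$. By $(*)$ the assertions are preserved under mixtures, so we may condition on the first decision of $\sigma$. If it stops, let $\sigma'$ process $b$ and stop. If it processes $b$, let $\sigma'=\sigma$. In both cases take all $\Delta_\alpha=0$.

Suppose it processes $a\ne b$, with token $\alpha_0$. For each possible result of this step, apply the inductive hypothesis to the rest of $\sigma$. This couples $\sigma$ with an executor $\rho$ whose word begins $ab$, and it supplies the $\Delta_\alpha$ for $\alpha\ne\alpha_0$. It remains to exchange the first two letters of $\rho$.

If $a\notin A_v$, those two transitions are independent and occur at different processors. Perform them in the other order and then continue as $\rho$ does. No processor changes its sequence of records, so (i)--(iii) hold.

If $a\in A_v$, we generate the run of $\rho$ together with a second run. Use (R1) to draw the records $(s_0,s_0')$ of $v$ after $ab$ in the first run and after $ba$ in the second. In each run, draw the intermediate record from its conditional law given the record after two steps. From then on, let $\rho$ make each decision by looking at the first run only, and carry out that decision in both runs. For a letter at $v$, move the two records by (R2). For a letter elsewhere, use the same transition in both runs.

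The first two steps of each run have the correct law. At each later step, given the past of both runs and the next letter $c$, each run makes a transition with law $P_c$. Hence the first run has the law of the run of $\rho$, and by $(*)$ the second is the run of an executor $\sigma'$. Join this coupling to the earlier one by making them conditionally independent given the run of $\rho$. Then (i) and (ii) hold.

The successive pairs $(s_n,s_n')$ of records at $v$ evolve as in Definition~\ref{d.gauge}, with the intermediate records and the other processors serving as the adversary's randomness. So $\Delta_{\alpha_0}=\sup_n g(s_n,s_n')$ has mean at most $\eps_{ab}(g)$. If $s$ is the starting record of $v$, then $s\to\tilde s$ and $g(s,\tilde s)=0$. Any later record $s$ has $\alpha_0\in T(s)$. The record of $\rho$ with token set $T(s)\cup\{\beta\}$ is then some $s_n$, and $\tilde s=s_n'$. Therefore
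\[
g(s,\tilde s)\le g(s,s_n)+g(s_n,s_n')\le\sum_{\alpha\in T(s)\setminus\{\alpha_0\}}\Delta_\alpha+\Delta_{\alpha_0}.\qedhere
\]
\end{proof}

\subsection{Coupling two executors}

For $s,s'\in S_v$ define
\[
\gap_g(s,s')=\inf\{g(s,t)\ :\ s'\to t,\ u(t)=u(s)\vee u(s')\}.
\]
If $u(s)\le u(s')$, this is just $g(s,s')$. Given runs of $\sigma$ and $\tau$, let $D_v(g,m)$ be the supremum of $\gap_g(s,s')$ over the records $s$ visited by $v$ under $\sigma$ and $s'$ visited under $\tau$, subject to $u(s),u(s')\le m$.

\begin{theorem}\label{t.coupling}\moniker{Local Coupling}
In any network, the runs of any two executors $\sigma,\tau$ have a coupling such that
\[
\EE D_v(g,m)\le\sum_{a,b\in A_v}\eps_{ab}(g)\,\EE I_{ab}(m)
\]
for every vertex $v$, every $m\in\Nbar^A$, and every gauge $g$ at $v$ whose defects are finite.
\end{theorem}

\begin{proof}
Suppose first that both executors are bounded. We construct a coupling with the following property. For each $v$ and $g$ there are random variables $\Delta_{\alpha\beta}\ge0$, indexed by tokens $\alpha=(a,i)$ and $\beta=(b,j)$ at $v$, such that
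\begin{equation}\label{e.charge}
\begin{gathered}
\EE\Delta_{\alpha\beta}\le\eps_{ab}(g)\,\PP\bigl((\alpha,\beta)\text{ is inverted}\bigr),\\
\gap_g(s,s')\le\sum_{\alpha\in T(s)}\sum_{\beta\in T(s')}\Delta_{\alpha\beta}
\end{gathered}
\end{equation}
for all records $s$ of $v$ under $\sigma$ and $s'$ under $\tau$. Summing over the tokens allowed by $m$ then gives the theorem.

Induct on the bound for the length of $\tau$, and condition on its first decision. If $s'$ is the starting record then $\gap_g(s,s')=0$, as we may take $t=s$. This settles the case that $\tau$ stops at once. Otherwise $\tau$ first processes some $b\in A_w$, with token $\beta$. Let $\sigma'$ be given by Lemma~\ref{l.advance}. Both $\sigma'$ and $\tau$ begin with $b$, so we can make their first steps equal. Given the resulting configuration, couple their continuations by the inductive hypothesis. Finally, attach the run of $\sigma$ using its conditional law given the run of $\sigma'$.

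The pair $(\alpha,\beta)$ is inverted exactly when $\sigma$ takes $\alpha$ before $\beta$. By part (i) of the lemma, a pair not involving $\beta$ is inverted exactly when it is inverted for the two continuations. So the first line of \eqref{e.charge} holds if we set $\Delta_{\alpha\beta}=\Delta_\alpha$ for the tokens $\alpha$ at $w$, and take the remaining variables from the inductive hypothesis.

For $v\ne w$ the second line follows from part (ii). For $v=w$ we may assume that $s'$ is not the starting record, so $\beta\in T(s')$. Then $u(\tilde s)\vee u(s')=u(s)\vee u(s')$, and the triangle inequality gives
\[
\gap_g(s,s')\le g(s,\tilde s)+\gap_g(\tilde s,s').
\]
Part (iii) bounds the first term. The records $\tilde s,s'$ belong to the continuations, so the inductive hypothesis bounds the second. This proves \eqref{e.charge}.

Now let $\sigma,\tau$ be arbitrary. Couple their first $n$ steps as above and continue them independently, obtaining a coupling $\mu_n$ of the full runs. After padding finite runs with a stop symbol, a run is a sequence in a countable discrete set. The $\mu_n$ have fixed marginals, so they are tight, and a subsequence converges weakly to a coupling $\mu$. Along this subsequence,
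\begin{equation}\label{e.rect}
\mu_n(B\times B')\to\mu(B\times B')
\end{equation}
for all measurable sets of runs $B,B'$. Indeed, this holds for cylinder sets, and the error made in approximating $B,B'$ by cylinder sets is controlled by the marginals alone.

Fix $v$, $g$ and a finitely supported $m\in\N^A$. Let $D^k$ be the minimum of $k$ and the value of $D_v(g,m)$ computed from the first $k$ steps of each run. An inversion of the truncated runs is an inversion of the full runs, so for $n\ge k$,
\[
\EE_{\mu_n}D^k\le\sum_{a,b\in A_v}\eps_{ab}(g)\,\EE_{\mu_n}I_{ab}(m).
\]
The function $D^k$ is bounded and continuous. The right side is a finite linear combination of probabilities of the form \eqref{e.rect}. So the inequality passes to $\mu$. Let $k\to\infty$, and then increase $m$ to an arbitrary vector in $\Nbar^A$, using monotone convergence each time.
\end{proof}

Fix $m$, and call $v$ \emph{good} if $D_v(g_0,m)=0$ and \emph{bad} otherwise. Thus $v$ is good when any two records $s,s'$ from the two runs, with counts at most $m$, can both reach one record with count $u(s)\vee u(s')$. This condition is symmetric in $\sigma$ and $\tau$. With the standard repair rules, Theorem~\ref{t.coupling} and \eqref{e.delta} give
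\begin{equation}\label{e.bad}
\PP(v\text{ is bad})\le\sum_{a,b\in A_v}\eps_{ab}\,\EE I_{ab}(m)\le\delta_v(m).
\end{equation}
The next lemma turns this into \eqref{e.intro}.

\begin{lemma}\label{l.good}\moniker{Good Vertices Are Abelian}
Let $v$ be good. If $s,t$ are records of $v$, each from either run, and $u(s)\le u(t)\le m$, then $s\to t$. Consequently there is one deterministic abelian processor that sends the same messages as $v$ in both runs, as long as the count is at most $m$.
\end{lemma}

\begin{proof}
The first assertion is clear for records from the same run. Records from different runs can both reach a record with count $u(t)$, which must be $t$. Now let $F(u)$ be the maximum of $y(s)$ over the visited records $s$ with $u(s)\le u$ and $u(s)\le m$. Then $F$ is nondecreasing, and $F(u(s))=y(s)$ for each visited record with $u(s)\le m$. Take the processor that stores its count $u$ and, on reading $a$, sends $F(u+1_a)-F(u)$.
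\end{proof}

\subsection{Legal and complete runs}

\begin{theorem}\label{t.lap}\moniker{Least Action Principle}
Let $\sigma,\tau$ be executors in any network, and let $m\in\Nbar^A$.
\begin{enumerate}[\em (i)]
\item The runs can be coupled so that the following holds outside an event of probability at most
\[
\sum_{a,b}\eps_{ab}\,\EE I_{ab}(m)\le\delta(m).
\]
For every input $x$, if the run of $\sigma$ is legal for $x$, and the run of $\tau$ is complete for $x$ with $U_\tau\le m$, then $U_\sigma\le U_\tau$.
\item Fix repair rules for which all $\eps_{ab}(g_c)$ are finite. There are a coupling and a random vector $\xi\in\Nbar^A$ with
\[
\EE\xi_c\le\sum_v\sum_{a,b\in A_v}\eps_{ab}(g_c)\,\EE I_{ab}(m)\qquad(c\in A)
\]
such that the following holds almost surely. For every input $x$, if the run of $\sigma$ is legal for $x$, and the run of $\tau$ is complete for $x+\xi$ with $U_\tau\le m$, then $U_\sigma\le U_\tau$.
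\end{enumerate}
\end{theorem}

Only the processors that can send $c$ contribute to the bound on $\EE\xi_c$.

\begin{proof}
Use the coupling of Theorem~\ref{t.coupling} and put $\xi_c=\sum_vD_v(g_c,m)$. Suppose that the runs are as in (ii) but $U_\sigma\not\le U_\tau$. Consider the first step at which the count of $\sigma$ exceeds $U_\tau$ in some coordinate. Say it processes $c$ from the configuration $\bs$. Then $u(\bs)\le U_\tau$, with equality in coordinate $c$. Since $u(\bs)$ counts finitely many letters, the run of $\tau$ contains a configuration $\bs'$ with $u(\bs)\le u(\bs')\le m$. For each $v$ we have
\[
y(s_v)_c-y(s_v')_c\le\gap_{g_c}(s_v,s_v')\le D_v(g_c,m).
\]
Sum over $v$. Legality of $\sigma$ and completeness of $\tau$ now give
\[
(U_\tau)_c=u(\bs)_c<x_c+y(\bs)_c\le x_c+\xi_c+y(\bs')_c\le(U_\tau)_c,
\]
a contradiction. This proves (ii).

For (i) use the standard repair rules. If $v$ is good then $D_v(g_c,m)=0$ for all $c$. So if every vertex is good, the argument just given applies with $\xi=0$. Sum \eqref{e.bad} over $v$.
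\end{proof}

\begin{corollary}\label{c.order}\moniker{Order Independence}
Suppose the runs of $\sigma$ and $\tau$ are almost surely legal and complete for $x$. They can be coupled so that the following holds outside an event of probability at most $\sum_{a,b}\eps_{ab}\EE I_{ab}(m)\le\delta(m)$. If either odometer is at most $m$, then the odometers are equal, and each processor that acts finitely often has the same final state in both runs.
\end{corollary}

\begin{proof}
Suppose every vertex is good. This condition is symmetric, so we may assume $U_\tau\le m$. The preceding proof gives $U_\sigma\le U_\tau\le m$, and then, with the roles exchanged, $U_\tau\le U_\sigma$. Records with equal counts are equal by Lemma~\ref{l.good}.
\end{proof}

Equal odometers give the same halting status and the same run times. If the defect is zero we may take $m=\infty$, and both results hold almost surely. For deterministic processors and fixed words they reduce to \cite[Lemma~4.3 and Theorem~4.6]{BL16}.

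At the cost of a constant, the vector $m$ can be replaced by a moment of the run time of $\tau$ alone.

\begin{corollary}
Let $\eps=\sup\eps_{ab}$. Suppose the run of $\sigma$ is almost surely legal for $x$, and the run of $\tau$ is almost surely complete for $x$ and has length $\ell$. Then there is a coupling with $\PP(U_\sigma\not\le U_\tau)\le4\eps\,\EE\ell^2$.
\end{corollary}

\begin{proof}
We may assume $\eps>0$. Let $n=\lfloor(2\eps)^{-1/2}\rfloor$. Couple the runs stopped after $n$ steps, using the standard rules and $m=\infty$, and then continue them independently. Let $f$ be the probability that some vertex is bad for the stopped runs, and let $p=\PP(\ell>n)$.

If all vertices are good and $\ell\le n$, the proof of Theorem~\ref{t.lap} uses only configurations of the stopped runs, so $U_\sigma\le U_\tau$. In that case there are at most $\ell^2/2$ inversions. In every case the stopped runs have at most $n^2\le1/(2\eps)$ inversions. By \eqref{e.bad},
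\[
f\le\tfrac12\eps\,\EE[\ell^2;\ell\le n]+\tfrac12(f+p).
\]
Hence $f+p\le\eps\,\EE[\ell^2;\ell\le n]+2p$. This is at most $4\eps\,\EE\ell^2$, because $\ell>n$ implies $2\eps\ell^2>1$.
\end{proof}

\subsection{Mobile agents}

In a large network some vertex is likely to be bad, and then the locality of Theorem~\ref{t.coupling} matters. Suppose each processor either is a \emph{sink}, which sends nothing, or sends exactly one letter for each letter it processes. We can then regard the letters as agents that travel until they reach a sink. The number of agents by which two outcomes differ is
\[
R=\sum_{c\text{ at a sink}}(U_\sigma-U_\tau)_c^+.
\]

\begin{corollary}\moniker{Errors Are Not Amplified}
Suppose the runs of $\sigma$ and $\tau$ are almost surely finite, legal and complete for $x\in\N^A$. Then $R\le\sum_vD_v(g_+,\infty)$. If the defects in the gauge $g_+$ are finite, the coupling of Theorem~\ref{t.coupling} therefore satisfies
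\[
\EE R\le\sum_v\sum_{a,b\in A_v}\eps_{ab}(g_+)\,\EE I_{ab}.
\]
\end{corollary}

\begin{proof}
Let $s_v,s_v'$ be the final records. As $g_+$ is integer valued, some $t_v$ attains the infimum defining $\gap_{g_+}(s_v,s_v')$. Passing from the records $s_v'$ to the records $t_v$ processes the letters $z=(U_\sigma-U_\tau)^+$. So the vector $Z=\sum_v(y(t_v)-y(s_v'))\ge0$ satisfies $\|Z\|_1=\|z\|_1-R$. A legal complete run has $U=x+Y$, so
\[
U_\sigma-U_\tau=\sum_v\bigl(y(s_v)-y(s_v')\bigr)\le Z+\sum_v\bigl(y(s_v)-y(t_v)\bigr)^+.
\]
The right side is nonnegative, so it also bounds $z$. Adding the coordinates gives $\|z\|_1\le\|z\|_1-R+\sum_vg_+(s_v,t_v)$.
\end{proof}

For example, suppose that all $\eps_{ab}\le\eps$ and that no processor other than a sink handles more than $L$ letters. Then $D_v(g_+,\infty)\le L\,D_v(g_0,\infty)$, and \eqref{e.bad} gives $\EE R\le\eps L^2\,\EE\ell$, where $\ell$ is the run time of $\tau$. If the agents take a bounded number of steps on average, the outcomes differ by an expected fraction $O(\eps L^2)$ of the agents, however large the network is.

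\section{Limits of the coupling}\label{s.limits}

\subsection{The error term is optimal}

No coefficient $\eps_{ab}$ in \eqref{e.bad} can be lowered, for any processor, if the bound is to hold from every starting record. Indeed, the words $ab$ and $ba$ have one inversion, and $v$ is good only if their final records agree. The next result shows that the errors really do accumulate over all inversions, even when only the odometers are compared.

\begin{proposition}
Let $M,N\ge1$ and $\theta<1$. There are a network, an input $m=M1_a+N1_b$ with $\delta(m)>0$, and legal complete executors $\sigma,\tau$ with $U_\tau=m$, such that $\PP(U_\sigma\not\le U_\tau)\ge\theta\,\delta(m)$ in every coupling.
\end{proposition}

\begin{proof}
Use the two-state processor of \S\ref{s.weak}, with the letter $c$ going to a sink. Then $\delta(m)=\eta^2MN$. Let $\tau$ process $a^Mb^N$, which sends nothing. Let $\sigma$ process $b^Na^M$ and then any letters $c$. The probability that $\sigma$ processes a $c$ is
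\[
\bigl(1-(1-\eta)^N\bigr)\bigl(1-(1-\eta)^M\bigr),
\]
which is asymptotic to $\eta^2MN$ as $\eta\to0$.
\end{proof}

\subsection{More than two executors}

One might hope for a single random abelian network that serves all executors at once, as stacks do. The answer depends on the size of the alphabets. The pattern recalls the dilation theory of commuting contractions, where two can be dilated \cite{And63} and three in general cannot \cite{Par70}.

\begin{theorem}\label{t.two}\moniker{Two Letters}
Suppose each alphabet has at most two letters, and let $m\in\N^A$. The runs of all executors can be realized on one probability space, together with a random set $B$ of vertices and a random abelian processor at each $v\notin B$, so that:
\begin{enumerate}[\em (i)]
\item the events $\{v\in B\}$ are independent, and $\PP(v\in B)\le\delta_v(m)$;
\item in every run, each $v\notin B$ sends the same messages as its abelian processor, as long as its count is at most $m$.
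\end{enumerate}
\end{theorem}

\begin{proof}
We choose in advance, independently for each $v$, its response to every word. For a one-letter alphabet this is a single sequence of records, and we put $v\notin B$. So let $A_v=\{a,b\}$.

We try to assign a record $s_u$ to each point of the rectangle $[0,m_a]\times[0,m_b]$. First process $a^{m_a}b^{m_b}$, which fills two sides. Suppose three corners $s=s_u$, $s_{u+1_a}$ and $t=s_{u+1_a+1_b}$ of a unit square have been filled. With probability $\min(1,P_bP_a(s,t)/P_aP_b(s,t))$, fill the fourth with a record $r$ drawn from the law
\[
P_b(s,r)P_a(r,t)/P_bP_a(s,t).
\]
Otherwise abort and put $v\in B$. A successful step replaces $ab$ by $ba$ in the word that bounds the filled region. Let $\nu$ be the subprobability law of the completed array. Its weights are products of one factor for the initial word and one for each square, so $\nu$ does not depend on the order in which the squares are filled.

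We claim that at each stage, the probability of not having aborted and seeing given records along the boundary is at most the probability of getting those records by processing the boundary word. This holds initially. In a step, summing over the old corner produces a factor $P_aP_b(s,t)$, and the rule above turns it into a factor at most $P_b(s,r)P_a(r,t)$. This proves the claim. It follows that each step aborts with probability at most
\[
\sup_s\sum_t\bigl(P_aP_b(s,t)-P_bP_a(s,t)\bigr)^+=\eps_{ab}.
\]
There are $m_am_b$ steps, which gives (i).

Let $h$ be a sequence of records along a word with count at most $m$. Write $p(h)$ for its probability when that word is processed, and $\nu(h)$ for the measure of the arrays that agree with $h$. The word is a prefix of a boundary word for some order of the squares, so $\lambda(h)=p(h)-\nu(h)\ge0$. For any next letter that keeps the count at most $m$, summing over the next record $s$ gives $\sum_s\lambda(hs)=\lambda(h)$, since $p$ and $\nu$ both have this property.

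If $v\notin B$, let $v$ read its records from the array. If $v\in B$, let it respond with conditional probabilities $\lambda(hs)/\lambda(h)$. Outside the rectangle use the original transition probabilities. Then each $h$ has probability $\nu(h)+\lambda(h)=p(h)$, so the run of every executor has the correct law. In a completed array $u\mapsto y(s_u)$ is nondecreasing, and it defines an abelian processor as in Lemma~\ref{l.good}. This gives (ii).
\end{proof}

\begin{proposition}\label{p.three}\moniker{Three Letters}
There are a finite processor with three letters and zero defect, and three words, such that under every coupling of the three runs there is a positive probability that no abelian processor reproduces the messages of all three.
\end{proposition}

\begin{proof}
Use the processor of \S\ref{s.latin} for the square
\[
\begin{matrix}0&1&2&3&4\\1&0&3&4&2\\2&3&4&0&1\\3&4&1&2&0\\4&2&0&1&3\end{matrix}
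\]
with rows and columns numbered from $0$ and initial cell $X_\emptyset=(0,0)$. Take the words $123$, $231$ and $312$. Every subset $J$ of $\{1,2,3\}$ is the set of letters of a prefix of one of them. Let $X_J$ be the cell reached by that prefix.

Suppose one abelian processor reproduces all the messages. Then $y$ is a nondecreasing function of $u$. By \eqref{e.latin}, the three runs end in the same cell, and $X_J$ and $X_{J\cup\{i\}}$ always share their line of type $i$.

With probability $5^{-3}$, the word $312$ visits $X_3=(2,3)$, $X_{13}=(2,4)$ and $X_{123}=(4,4)$. The shared lines then force, in turn,
\[
X_1=(0,1),\qquad X_{23}=(4,3),\qquad X_2=(1,0),\qquad X_{12}=(1,1).
\]
But $X_{12}$ has symbol $0$ and $X_{123}$ has symbol $3$, a contradiction.
\end{proof}

The obstruction is a failure of the quadrangle criterion, which characterizes the Latin squares that come from groups \cite{DK74}. So this processor is not a mixture of abelian processors. Yet by Theorem~\ref{t.lap}, every network built from it and other processors of zero defect obeys the least action principle exactly.

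\section{Concluding Remarks}

We end with two questions that the results above leave open.

\subsection{Independence of the bad vertices}
With two-letter alphabets the exceptional vertices are independent. With larger alphabets, \eqref{e.bad} bounds only their individual probabilities. Can two executors always be coupled so that the bad set is dominated by a product measure whose density is small when the $\delta_v(m)$ are? That would make percolation arguments available.

\subsection{Shared memory}
Processors that share memory can be merged into one processor. Letters that use disjoint parts of the memory then have zero defect, and Theorem~\ref{t.lap} applies. Locality is lost, because Lemma~\ref{l.advance} confines an error only to the merged processor. How far must an error spread in such a system?

\end{document}
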